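\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Cyclic homology of flat extensions of algebras}
\author{Claude}
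\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field and $A\subseteq E$ an extension of unitary $k$-algebras such that $\Tor^A_i(E^{\ot_A^s},E)=0$ for all $i,s\ge 1$, as happens when $E$ is flat as a left or as a right $A$-module. We prove that the Hochschild, cyclic, negative and periodic homologies of $E$ are those of a mixed complex whose underlying space is $\bigoplus_{r,s}E\ot_A(E/A)^{\ot_A^s}\ot_k(A/k)^{\ot_k^r}$. This was known for Brzezi\'nski's crossed products, that is, when $E/A$ is a free left $A$-module. For projective extensions, and relative to a subalgebra $K$ of $A$, we also give closed formulas for the boundary map, the comparison maps and the homotopy.
\end{abstract}

\subjclass[2020]{primary 16E40; secondary 16T05}
\keywords{Flat extensions, Crossed products, Hopf Galois extensions, Cyclic homology}

\maketitle

\section*{Introduction}

A spectral sequence converging to the cyclic homology of a skew group algebra was found in \cite{F-T}. It was explained in \cite{G-J} by means of cylindrical modules, and extended to smash products by Hopf algebras in \cite{A-K}. Arbitrary cocycles were treated in \cite{C-G-G}, starting from the resolution of \cite{G-G}. Carboni, Guccione, Guccione and Valqui then dispensed with the Hopf algebra. For a crossed product $E=A\#V$ in the sense of \cite{Br}, they proved in \cite[Theorem~6.2]{C-G-G-V} that the canonical mixed complex of $E$ retracts onto a mixed complex $(\wh X,\wh d,\wh D)$ with
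$$
\wh X_n=\bigoplus_{r+s=n}E\ot_A(E/A)^{\ot_A^s}\ot_k(A/k)^{\ot_k^r}.
$$
They also proved a version relative to any subalgebra $K$ of $A$ that is stable under the twisting map.

The space $\wh X$ makes sense for every extension $A\subseteq E$, whereas Brzezi\'nski's crossed products are the extensions in which $E/A$ is a free left $A$-module. The construction was carried over to weak crossed products in \cite{G-G-V1} and \cite{G-G-V2}. There the stability of $K$ again makes $E$ an induced module $A\ot_KW$, and hence a free one if $K=k$. For extensions that are not free there are results of other kinds. For Hopf Galois extensions, \cite{S} gives a spectral sequence in Hochschild homology and \cite{J-S} computes the cyclic homology relative to $A$. Jacobi--Zariski sequences in Hochschild and cyclic homology were obtained in \cite{Ka} when $E/A$ is flat as a bimodule. In \cite{C-L-M-S} the failure of exactness of the first of these is described when the groups $\Tor^A_i(E/A,(E/A)^{\ot_A^s})$ vanish for $i\ge1$.

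In this paper we show that no crossed product structure is needed. Our main result, Theorem~\ref{main}, says that over a field of any characteristic the canonical mixed complex of $E$ retracts onto a mixed complex on $\wh X$ as soon as
\begin{equation}
\Tor_i^A\bigl(E^{\ot_A^s},E\bigr)=0\qquad\text{for all $i,s\ge1$.}\tag{T}\label{T}
\end{equation}
This holds whenever $E$ is flat over $A$ on one side. So the theorem applies to flat Hopf Galois extensions, cleft or not, and to partial crossed products, a case proposed in \cite{G-G-V1}. Example~\ref{counterexample} shows that \eqref{T} cannot be omitted.

We also make the construction explicit. In \cite{C-G-G-V} the higher components of $\wh d$, the comparison maps and the homotopy are defined recursively, and $\wh D$ is computed modulo a filtration (for Hopf crossed products, the components of $\wh d$ were computed in \cite{G-G}). Theorems~\ref{resolution} and~\ref{projective} give closed formulas for all these maps. The formulas are valid for projective extensions relative to an arbitrary $K$, and they contain \cite[Theorem~6.2]{C-G-G-V} as a particular case.

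As in \cite{C-G-G} and \cite{C-G-G-V}, we use the perturbation lemma. It produces an infinite sequence of operators $D_1,D_2,\dots$ on $\wh X$, and the difficulty is to remove those after the first. For crossed products they vanish, by an argument that depends on a basis of $E$ over $A$. We remove them instead by a change of coordinates. Theorem~\ref{rectification} shows that this is possible whenever the boundary map has large enough rank. Theorem~\ref{ample} shows that every Hochschild complex of $A$ has this property, unless $A$ is local with radical of square zero. In that remaining case \eqref{T} forces $E$ to be free on one side. The filtrations we use and the description of their graded pieces come from \cite{Ka} and \cite{C-L-M-S}. The proof of Theorem~\ref{rectification} combines two known devices: splitting an acyclic summand off a multicomplex \cite{D-S-V}, and the Koszul duality between polynomial and exterior algebras \cite{G-K-M}.

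Two limitations should be noted. The operator $\wh D$ of Theorem~\ref{main} depends on choices (but see Remark~\ref{explicit}). Also, when $K\ne k$ and the extension is projective but not induced, we compute the relative homologies by an explicit multicomplex, and we do not claim that it can be replaced by a mixed complex on $\wh X$.

\section{Preliminaries}

Throughout, $k$ is a field and $K\subseteq A\subseteq E$ are associative $k$-algebras with the same unit. Dimensions and ranks are cardinal numbers.

\subsection{Notations}

\begin{enumerate}
\item We write $\ot$ for $\ot_K$, and we set $\ov A:=A/K$, $\ov E:=E/K$ and $\bx_{ij}:=x_i\ot\cdots\ot x_j$.

\item We set $Q:=E/A$, $Q^s:=Q^{\ot_A^s}$ and $N_s:=E\ot_AQ^s$.

\item For an $A$-bimodule $N$, we let $(C(A,N),b)$ denote the normalized Hochschild complex relative to $K$. Thus $C_r(A,N)$ is the quotient of $N\ot\ov A^{\ot^r}$ by its commutators with $K$. We write $C(E):=C(E,E)$. Its Connes operator is $B(\bx_{0n})=\sum_{i=0}^n(-1)^{in}\,1\ot\bx_{in}\ot\bx_{0,i-1}$.

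\item We set $\wh X_{rs}:=C_r(A,N_s)$ and $\wh X_n:=\bigoplus_{r+s=n}\wh X_{rs}$, and we define $\wh d^0:=(-1)^sb$ on $\wh X_{rs}$.

\item Both in $C(E)$ and in $\wh X$, we let $G^s$ denote the span of the simple tensors with at most $s$ entries outside $A$. We define $F^s$ in the same way, but without counting the first entry.
\end{enumerate}
Thus $F^s\wh X=\bigoplus_{i\le s}\wh X_{*i}$ and $F^{s-1}\subseteq G^s\subseteq F^s$. The map $b$ preserves $F$ and $G$, and the map $B$ preserves $G$.

\subsection{Mixed complexes and multicomplexes}

Let $t$ be a variable of degree $-2$. A \emph{multicomplex} is a nonnegatively graded vector space $X$ with a series $\partial=\sum_{j\ge0}D_jt^j$ such that $D_j\colon X\to X$ has degree $2j-1$ and $\partial^2=0$. A \emph{mixed complex} $(X,d,D)$ is a multicomplex with $\partial=d+tD$. A \emph{morphism} of multicomplexes is a series $f=\sum_{j\ge0}f_jt^j$, with $f_j$ of degree $2j$, that commutes with the differentials. It is invertible if $f_0$ is.

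The \emph{Hochschild}, \emph{negative}, \emph{periodic} and \emph{cyclic homologies} of $X$ are the homologies of $(X,D_0)$, $X[[t]]$, $X((t))$ and $X((t))/tX[[t]]$, respectively. For a mixed complex, the last three are the total complexes of the double complexes $\mathrm{BN}$, $\mathrm{BP}$ and $\mathrm{BC}$ of \cite{C-G-G-V}, with $t=u^{-1}$.

\subsection{The perturbation lemma}

A \emph{contraction} $(i,p,h)$ of a complex $(C,\partial)$ onto a complex $(X,d)$ consists of chain maps $i\colon X\to C$ and $p\colon C\to X$, and a map $h\colon C\to C$ of degree $1$, such that
$$
pi=\ide,\qquad \partial h+h\partial=\ide-ip,\qquad hi=0,\qquad ph=0,\qquad h^2=0.
$$
Our homotopies have the opposite sign to those of \cite{C} and \cite{C-G-G-V}.

\begin{theorem}[see \cite{C}]\label{perturbation}
Let $(i,p,h)$ be as above and let $\delta\colon C\to C$ be a map of degree $-1$ such that $(\partial+\delta)^2=0$ and $\ide+h\delta$ is invertible. Set
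$$
i':=(\ide+h\delta)^{-1}i,\quad h':=(\ide+h\delta)^{-1}h,\quad p':=p-p\delta h',\quad d':=d+p\delta i'.
$$
Then $(i',p',h')$ is a contraction of $(C,\partial+\delta)$ onto $(X,d')$.
\end{theorem}

Below, $h\delta$ is always locally nilpotent or divisible by $t$, so the inverse is $\sum_m(-h\delta)^m$. In particular, let $(C,\sum D_jt^j)$ be a multicomplex and take $\delta=\sum_{j\ge1}D_jt^j$. Then each contraction of $(C,D_0)$ onto $(X,d)$ is the constant term of a \emph{contraction of multicomplexes}, that is, of a contraction of $C[[t]]$ onto $X[[t]]$ given by power series. We say that the multicomplex structure of $X$ is \emph{transferred} from $C$. A contraction of multicomplexes induces isomorphisms in the four homologies.

\section{A resolution for a projective extension}

The following notion is a normalized form of the connections of \cite{C-Q}.

\begin{definition}
A \emph{connection} is an $(A,K)$-bimodule section $\sigma\colon E\to A\ot E$ of the multiplication map such that $\sigma(1)=1\ot1$. It is \emph{induced} if there is a $K$-subbimodule $W$ of $E$, with $1\in W$, such that the multiplication $A\ot W\to E$ is bijective and $\sigma(aw)=a\ot w$ for all $a\in A$ and $w\in W$.
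\end{definition}

\begin{example}
If $K=k$ and $Q$ is a projective left $A$-module, then $E\simeq A\oplus Q$ has a connection. A Brzezi\'nski's crossed product $A\#V$, with $K$ stable under the twisting map, has an induced connection with $W=K\ot_kV$.
\end{example}

In this section and the next one we fix a connection $\sigma$. Let
$$
\cB_n:=E\ot\ov E^{\ot^n}\ot E\qquad\text{and}\qquad P_n:=A\ot\ov A^{\ot^n}\ot E,
$$
with the bar differential $b'$, and let $\iota\colon P\to\cB$ be the canonical map. For the moment we augment both complexes by $\cB_{-1}=P_{-1}=E$. They have the contracting homotopies
$$
\xi(\bx_{0n}):=(-1)^n\bx_{0n}\ot1\qquad\text{and}\qquad\sigma(\ba_{0,n-1}\ot x):=(-1)^n\ba_{0,n-1}\ot\sigma(x).
$$
We have $\xi^2=0$, but $\sigma^2$ need not vanish. So we set
$$
\varsigma:=\sigma b'\sigma=\sigma-\sigma^2b'.
$$
This is again an $(A,K)$-linear contracting homotopy of $P$, and $\varsigma^2=0$ because $\sigma^2$ commutes with $b'$. For an induced connection, $\sigma^2=0$ and $\varsigma=\sigma$.

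Define $\pi\colon\cB\to P$ and $H\colon\cB\to\cB$ by $\pi:=\ide$ and $H:=0$ in degree $-1$, and by
\begin{align}
\pi(\bx_{0,n+1})&:=(-1)^{n(n+1)/2}\,\varsigma\bigl(\cdots\varsigma(\varsigma(x_0)x_1)\cdots x_n\bigr)x_{n+1},\label{pi}\\
H(\bx_{0,n+1})&:=\sum_{i=0}^n(-1)^i\,\iota\pi(\bx_{0i}\ot1)\ot\bx_{i+1,n+1}.\label{H}
\end{align}
For an induced connection, \eqref{pi} says that
\begin{equation}
\pi(\bx_{0n}\ot1)=\sum a_0\ot\cdots\ot a_n\ot w_n,\label{pi induced}
\end{equation}
where $\sum a_0\ot w_0=\sigma(x_0)$ and $\sum a_i\ot w_i=\sigma(w_{i-1}x_i)$, with $w_i\in W$.

\begin{lemma}\label{first contraction}
The maps $\pi$ and $H$ are well defined and $(A,E)$-linear, and $(\iota,\pi,H)$ is a contraction of $\cB$ onto $P$.
\end{lemma}

\begin{proof}
See Appendix~A.
\end{proof}

From now on $\cB$ and $P$ are not augmented. Let
$$
X_{rs}:=N_s\ot_AP_r=N_s\ot\ov A^{\ot^r}\ot E\qquad\text{and}\qquad X_n:=\bigoplus_{r+s=n}X_{rs}.
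$$
For $z$ in $P$ or in $\cB$, we write $(x_0,\dots,x_s;z)$ for $x_0\ot_A\cdots\ot_Ax_s\ot_Az$. Given $x_j,\dots,x_s\in E$, we consider the operator
$$
\Gamma_{js}:=x_j\,H\,x_{j+1}\,H\cdots H\,x_s\colon\cB\to\cB,
$$
where each $x_i$ acts by left multiplication. In particular $\Gamma_{ss}=x_s$.

\begin{theorem}\label{resolution}
The following formulas, in which $y_s:=1\ot\bx_{s+1,n+1}$, define a differential $d$ on $X$ and a contraction $(\phi,\psi,\omega)$, of $E$-bimodule complexes, of $(\cB,b')$ onto $(X,d)$:
\begin{align*}
d(x_0,\dots,x_s;z)&=(-1)^s(x_0,\dots,x_s;b'z)+\sum_{i=0}^{s-1}(-1)^i(x_0,\dots,x_ix_{i+1},\dots,x_s;z)\\
&\quad+\sum_{j=1}^s(-1)^j(x_0,\dots,x_{j-1};\pi\Gamma_{js}\iota z),\\
\phi(x_0,\dots,x_s;z)&=\Gamma_{0s}\iota z,\\
\psi(\bx_{0,n+1})&=\sum_{s=0}^n(x_0,\dots,x_s;\pi y_s)-\sum_{1\le j\le s\le n}(-1)^{j+s}(x_0,\dots,x_{j-1};\pi\Gamma_{js}Hy_s),\\
\omega(\bx_{0,n+1})&=\sum_{s=0}^n(-1)^s\,\Gamma_{0s}Hy_s.
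\end{align*}
\end{theorem}

\begin{proof}
Let $\cZ:=\bigoplus_sN_s\ot_A\cB$ be the tensor product over $E$ of the normalized bar resolution of $E$ relative to $A$ with $\cB$. Its differential is $\partial^0+\delta$, where $\partial^0=(-1)^s\ide\ot_Ab'$ and $\delta=\delta'+\delta''$, with
\begin{align*}
\delta'(x_0,\dots,x_s;y)&=\sum_{i=0}^{s-1}(-1)^i(x_0,\dots,x_ix_{i+1},\dots,x_s;y),\\
\delta''(x_0,\dots,x_s;y)&=(-1)^s(x_0,\dots,x_{s-1};x_sy)
\end{align*}
for $s\ge1$. Only the sum $\delta$ is defined on $\cZ$. When we use its two summands separately we compute in $\bigoplus_sE^{\ot_A^{s+1}}\ot_A\cB$, and then pass to the quotient.

By Lemma~\ref{first contraction}, the maps $i:=\ide\ot_A\iota$, $p:=\ide\ot_A\pi$ and $h:=(-1)^s\ide\ot_AH$ form a contraction of $(\cZ,\partial^0)$ onto $(X,\partial^0)$. Since $\delta$ lowers $s$, Theorem~\ref{perturbation} gives a differential $d$ on $X$ and a contraction $(i',p',h')$ of $\cZ$ onto $(X,d)$. The map $\delta'$ commutes with $i$ and $p$ and anticommutes with $h$, so $h\delta'i$, $h\delta'h$ and $p\delta'h$ vanish. Hence $i'=Li$ and $h'=Lh$, where $L:=\sum_m(-h\delta'')^m$ is given by
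$$
L(x_0,\dots,x_s;y)=(x_0,\dots,x_s;y)+\sum_{j=0}^{s-1}(x_0,\dots,x_j;H\Gamma_{j+1,s}\,y).
$$
For the same reason $p'=p-p\delta''Lh$ and $d=\partial^0+\delta'+p\delta''Li$. This is the stated formula for $d$.

Let $\epsilon\colon\cZ\to\cB$ be the augmentation, which sends $(x_0;y)$ to $x_0y$ and vanishes for $s>0$. Let $\Delta\colon\cB\to\cZ$ be the map induced by the Alexander--Whitney diagonal,
$$
\Delta(\bx_{0,n+1}):=\sum_{s=0}^n(x_0,\dots,x_s;y_s).
$$
Both are morphisms of $E$-bimodule complexes, and $\epsilon\Delta=\ide$. The other three formulas in the statement say that $\phi=\epsilon i'$, $\psi=p'\Delta$ and $\omega=\epsilon h'\Delta$. Therefore $\phi$ and $\psi$ are chain maps and $b'\omega+\omega b'=\ide-\phi\psi$. We claim that
\begin{equation}
\Delta\phi=i'\qquad\text{and}\qquad\Delta\omega=h'\Delta.\label{claim}
\end{equation}
This will finish the proof, since then $\psi\phi=p'i'=\ide$, $\psi\omega=p'h'\Delta=0$, $\omega\phi=\epsilon h'i'=0$ and $\omega^2=\epsilon h'h'\Delta=0$.

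Let $\cB^A\subseteq\cB$ be the span of the simple tensors whose first entry is in $A$, and let $c(x_0,\dots,x_s;y):=(1,x_0,\dots,x_s;y)$. Note that $c\Delta$ vanishes on $\cB^A$. If $z=a\ot\bx_{1,n+1}$ with $a\in A$, then all the summands of $b'z$ except the first one lie in $\cB^A$. Therefore
$$
\Delta z=(1;z)+c\Delta b'z\qquad\text{for all $z\in\cB^A$.}
$$
Now $\iota$ and $H$ take their values in $\cB^A$, and $b'Hy=y-\iota\pi y-Hb'y$. So
$$
\Delta\iota z=(1;\iota z)\qquad\text{and}\qquad\Delta Hy=(1;Hy)+c\Delta y
$$
for all $z\in P$ and $y\in\cB$. The second equality, the left $E$-linearity of $\Delta$ and an induction on $s$ show that
$$
\Delta\Gamma_{0s}y=L(x_0,\dots,x_s;y)\qquad\text{whenever $\Delta y=(1;y)$.}
$$
This applies to $y=\iota z$. It also applies to $y=Hy_s$, because $y_s\in\cB^A$. These two cases give \eqref{claim}.
\end{proof}

\begin{remark}
For a Brzezi\'nski's crossed product, $d$, $\phi$, $\psi$ and $-\omega$ are the maps defined recursively in \cite[Section~2]{C-G-G-V}. Indeed, $H$ preserves $\im\xi$ and $\pi$ maps $\im\xi$ into $\im\sigma$. So, on the tensors whose last entry is $1$, the maps $d-\partial^0$, $\phi$, $\psi$ and $\omega$ take values that are annihilated by the contracting homotopies $\sigma^0$, $\xi$, $\ov\sigma$ and $\xi$ of that paper, respectively. An element $y$ annihilated by a contracting homotopy $\eta$ of a differential $\partial$ satisfies $y=\eta\partial y$, and these equalities are the recursions.
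\end{remark}

\subsection{The filtrations}

Applying $E\ot_{E^e}-$ to Theorem~\ref{resolution}, we obtain a differential $\wh d$ on $\wh X$ and a contraction $(\wh\phi,\wh\psi,\wh\omega)$ of $(C(E),b)$ onto $(\wh X,\wh d)$. The differential has the form
\begin{equation}
\wh d=\wh d^0+\wh d^1+\wh d^2+\cdots,\qquad\text{with $\wh d^l\colon\wh X_{rs}\to\wh X_{r+l-1,s-l}$.}\label{shape}
\end{equation}

\begin{proposition}\label{filtrations}
The maps $\wh d$, $\wh\phi$, $\wh\psi$ and $\wh\omega$ preserve $F$ and $G$.
\end{proposition}

\begin{proof}
Say that an element of $\cB$, $P$ or $X$ has weight at most $p$ if it is a sum of simple tensors with at most $p$ entries outside $A$, both ends included. Every element of $P$ has weight at most $1$, and $\pi$ preserves weight $0$ because $\pi\iota=\ide$. So $\pi$ does not increase the weight. By \eqref{H} the same is true of $H$, and hence of $d$, $\phi$, $\psi$ and $\omega$. The result follows by applying this to the tensors whose two ends are equal to $1$.
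\end{proof}

\section{Cyclic homology of a projective extension}

For crossed products the next lemma is \cite[Lemma~6.1]{C-G-G-V}. We follow the same plan, which the closed formulas make short.

\begin{lemma}\label{strict}
If the connection is induced, then $B\wh\omega B\wh\phi=0$.
\end{lemma}

\begin{proof}
Let $\cU\subseteq\cB$ be the span of the tensors $1\ot\bx_{1n}\ot1$. For $e=0,1$, let $\cU_e$ be the span of those in which at most $e$ of the $x_i$'s are outside $A\cup W$. By \eqref{H} and \eqref{pi induced},
\begin{equation}
H(w\,\cU)\subseteq\cU\quad\text{and}\quad H(w\,\cU_0)\subseteq\cU_0\qquad\text{for all $w\in W$.}\label{Hw}
\end{equation}

Moreover $H(\cU_0)=0$. To see this, let $x_1,\dots,x_n\in A\cup W$ and consider the $i$-th summand of $H(1\ot\bx_{1n}\ot1)$. If $x_1,\dots,x_i\in A$, then it has an inner entry equal to $1$, and so it vanishes. Otherwise, let $j\le i$ be the first index with $x_j\notin A$. Then $\pi(1\ot\bx_{1j}\ot1)=1\ot\bx_{1,j-1}\ot1\ot x_j=0$, and so $\pi(1\ot\bx_{1i}\ot1)=0$ by \eqref{pi}.

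Next we check that $\omega(\cU_1)\subseteq\cU$. Assume that $x_i\in A\cup W$ for all $i\ne m$. The $s$-th summand of $\omega(1\ot\bx_{1n}\ot1)$ is $\pm Hx_1H\cdots x_sHy_s$. If $s\ge m$, then it vanishes because $y_s\in\cU_0$. If one of $x_1,\dots,x_s$ is in $A$, then it vanishes because $H$ is left $A$-linear and $H^2=0$. In the remaining case $x_1,\dots,x_s\in W$, and it lies in $\cU$ by \eqref{Hw}.

The bimodule $X$ is generated by the elements $(1,w_1,\dots,w_s;1\ot\ba_{1r}\ot1)$ with $w_i\in W$, and $\phi$ maps them into $\cU_0$ by \eqref{Hw}. So the image of $B\wh\phi$ is spanned by tensors $1\ot\bx_{1n}$ with at most one entry outside $A\cup W$. By the previous paragraph $\wh\omega$ sends them to sums of tensors with first entry $1$, which $B$ annihilates.
\end{proof}

\begin{theorem}\label{projective}
The operators $D_0:=\wh d$ and $D_j:=(-1)^{j-1}\wh\psi B(\wh\omega B)^{j-1}\wh\phi$, for $j\ge1$, preserve $G$ and make $\wh X$ a multicomplex. The series
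$$
\sum_{j\ge0}(-t\wh\omega B)^j\wh\phi,\qquad\sum_{j\ge0}\wh\psi(-tB\wh\omega)^j\qquad\text{and}\qquad\sum_{j\ge0}\wh\omega(-tB\wh\omega)^j
$$
form a contraction of $(C(E),b+tB)$ onto it. Hence it gives the Hochschild, cyclic, negative and periodic homologies of $E$ relative to $K$. If the connection is induced, then $D_j=0$ for all $j\ge2$, so that $(\wh X,\wh d,\wh\psi B\wh\phi)$ is a mixed complex.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{perturbation} with $\delta=tB$, and use Proposition~\ref{filtrations} and Lemma~\ref{strict}.
\end{proof}

\section{Hochschild homology of a flat extension}

In Sections~4, 5 and 6 we take $K=k$, and we no longer assume that there is a connection. If $Q$ is flat on one side, then so is $E$. If $E$ is flat on one side, then so are its tensor powers over $A$, and \eqref{T} holds.

\begin{lemma}\label{tor}
The $A$-bimodules $N_s$ and $Q^s\ot_AE$ are isomorphic. If \eqref{T} holds, then $\Tor^A_i(N_s,Q)=0$ for all $i\ge1$ and $s\ge0$.
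\end{lemma}

\begin{proof}
The kernel of the multiplication $E\ot_AE\to E$ is an $A$-bimodule complement both of $E\ot_AA$ and of $A\ot_AE$. So $E\ot_AQ\simeq Q\ot_AE$, and the first assertion follows by induction. In particular the right action of $A$ on $N_s$ extends to $E$. Consequently
$$
0\to N_s\to N_s\ot_AE\to N_{s+1}\to0
$$
is a split exact sequence of right $A$-modules. By induction $N_s$ is a direct summand of $E^{\ot_A^{s+1}}$, and so \eqref{T} gives $\Tor_i^A(N_s,E)=0$ for $i\ge1$. The second assertion follows from the long exact sequence associated with $0\to A\to E\to Q\to0$ and the injectivity of $N_s\to N_s\ot_AE$.
\end{proof}

\begin{proposition}\label{hochschild}
Assume \eqref{T}. There exist a differential $\wh d$ on $\wh X$ of the form \eqref{shape} and a contraction of $(C(E),b)$ onto $(\wh X,\wh d)$ that preserves $F$. If $Q$ is flat on one side, then they can be chosen to preserve $G$ as well.
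\end{proposition}

\begin{proof}
Identify $Q$ with a linear complement of $A$ in $E$. Then $C(E)=\bigoplus_sC^s$, where $C^s$ is spanned by the tensors $\bx_{0n}$ such that $s$ of $x_1,\dots,x_n$ are in $Q$ and the others are in $A$. We have $b=b^0+\delta$, where $b^0$ preserves $s$ and $\delta$ lowers it.

We describe $(C^s,b^0)\simeq F^s/F^{s-1}$ as in \cite{Ka}. Define complexes of $A$-bimodules by $T_0:=E$ and $T_{s+1}:=\bigoplus_rT_s\ot\ov A^{\ot^r}\ot Q$, the two-sided normalized bar complex with $Q$ placed in degree $1$. In $F^s/F^{s-1}$ only those faces survive in which an inner entry belonging to $A$ is multiplied by one of its neighbours. Hence $(C^s,b^0)$ is the total complex of $C(A,T_s)$.

Over a field, bar complexes and Hochschild complexes preserve quasi-isomorphisms of bounded below complexes. By Lemma~\ref{tor} and induction, the canonical surjection from $T_s$ onto $N_s$, placed in degree $s$, is a quasi-isomorphism. So we get a surjective quasi-isomorphism
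$$
p\colon(C^s,b^0)\to(\wh X_{*s},\wh d^0).
$$
Its kernel $M$ is acyclic. Choose a contracting homotopy $h$ of $M$ with $h^2=0$ and a graded complement $Y$ of $M$ in $C^s$, and extend $h$ by zero on $Y$. Then $b^0h+hb^0$ is a chain projection onto $M$. Therefore $\ide-b^0h-hb^0=ip$ for a unique chain map $i$, and $(i,p,h)$ is a contraction. Theorem~\ref{perturbation}, applied to $\delta$, gives the first assertion.

Suppose now that $Q$ is flat on one side. Then the sequence
\begin{equation}
0\to Q^s\to N_s\to Q^{s+1}\to0\label{ses}
\end{equation}
is exact. Let $C'\subseteq C^s$ be the subcomplex spanned by the tensors with $x_0\in A$. The above argument, starting from $T_0=A$, shows that $p$ restricts to a surjective quasi-isomorphism from $C'$ onto the subcomplex $C(A,Q^s)$ of $\wh X_{*s}$. So $M':=M\cap C'$ is acyclic, and hence it is a direct summand of the complex $M$. Thus we can choose $h$ and $Y$ with $h(M')\subseteq M'$ and $C'=M'\oplus(Y\cap C')$. Then $\wh d^0$, $i$, $p$ and $h$ preserve $G$. The perturbed maps differ from these by maps that send $F^s$ into $F^{s-1}\subseteq G^s$, so they preserve $G$ too.
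\end{proof}

\section{Rectification of multicomplexes}

\begin{definition}
A nonnegatively graded complex of vector spaces $(X,d)$ is \emph{ample} if
$$
\rk(d\colon X_n\to X_{n-1})\ge\sum_{j\ge1}\dim\Ho_{n-2j}(X)\qquad\text{for all $n$.}
$$
\end{definition}

\begin{remark}\label{extensions}
Shifting the degrees upwards preserves ampleness. If a complex has a filtration, finite in each degree, with ample quotients, then it is ample. Indeed, passing to the associated graded complex can only decrease the ranks and increase the dimensions of the homology.
\end{remark}

Let $v$ be a variable of degree $2$.

\begin{lemma}\label{gauge}
Let $(X,\partial)$ be a multicomplex with $D_0=d$. Assume that $X=X'\oplus Z\oplus dZ$, where $X'$ is a subcomplex of $(X,d)$ and $Z$ is a graded subspace on which $d$ is injective. Assume also that $Z=\vartheta(vX'[v])\oplus Z''$, for a graded subspace $Z''$ and an injective map $\vartheta\colon vX'[v]\to Z$ of degree $0$. Extend $\vartheta$ by the identity of $X'$, and let $\partial'=\sum D'_jt^j$ be the structure transferred to $X'$. Define $D\colon X\to X$ by
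\begin{equation}
D\vartheta(xv^i):=\sum_{j=0}^{i+1}\vartheta\bigl(D'_j(x)v^{i+1-j}\bigr)-d\vartheta(xv^{i+1})\qquad(x\in X',\ i\ge0),\label{D}
\end{equation}
by $D(Z''):=0$, and by $D(dz):=-dD(z)$ for $z\in Z$. Then $(X,d,D)$ is a mixed complex, and there is an isomorphism $g\colon(X,\partial)\to(X,d+tD)$ with $g_0=\ide$.
\end{lemma}

\begin{proof}
Let $Y:=X'[v]$, and let $S\colon Y\to Y$ be the map that lowers the exponent of $v$ by one and vanishes on $X'$. The operator $\delta:=\sum_jD'_jS^j$ commutes with $S$, and $\delta^2=0$. Let $R:=Y\oplus\varepsilon Y$, where $\varepsilon$ has degree $1$, and set
$$
d_R(y+\varepsilon y'):=\delta y-\varepsilon(Sy+\delta y')\qquad\text{and}\qquad D_R(y+\varepsilon y'):=\varepsilon y.
$$
Then $(R,d_R,D_R)$ is a mixed complex. The series $f(x):=\sum_{i\ge0}xv^it^i$ is a morphism from $(X',\partial')$ to $R$, because
$$
(d_R+tD_R)f(x)=\sum_{i\ge j\ge0}D'_j(x)v^{i-j}t^i-\sum_{i\ge1}\varepsilon xv^{i-1}t^i+\sum_{i\ge0}\varepsilon xv^it^{i+1}=f(\partial'x).
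$$

Since $S\colon vY\to Y$ is bijective, $d_R$ is injective on $vY$ and $R=X'\oplus vY\oplus d_R(vY)$. So there is an isomorphism of complexes
$$
R\oplus(Z''\oplus dZ'')\to(X,d)
$$
which is the identity on $X'$, $Z''$ and $dZ''$, and which sends $y$ to $\vartheta y$ and $d_Ry$ to $d\vartheta y$, for $y\in vY$. As $\varepsilon y=\delta(vy)-d_R(vy)$, this isomorphism carries $D_R\oplus0$ to $D$. Hence $(X,d,D)$ is a mixed complex.

Let $\widetilde\partial$ be either $\partial$ or $d+tD$. In both cases we have a morphism $\widetilde f\colon(X',\partial')\to(X,\widetilde\partial)$ whose constant term is the inclusion: it is given by Theorem~\ref{perturbation} in the first case, and by $f$ in the second. The formula
$$
x+z+dz'\longmapsto\widetilde f(x)+z+\widetilde\partial z'\qquad(x\in X',\ z,z'\in Z)
$$
defines a morphism $(X',\partial')\oplus(Z\oplus dZ,d)\to(X,\widetilde\partial)$. Its constant term is the identity, so it is an isomorphism. We obtain $g$ by composing the second of these isomorphisms with the inverse of the first.
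\end{proof}

\begin{theorem}\label{rectification}
Let $(X,\partial)$ be a multicomplex with $D_0=d$, and let $0=G^{-1}\subseteq G^0\subseteq G^1\subseteq\cdots$ be an exhaustive filtration of $X$ by graded subspaces, preserved by all the $D_j$'s. If each $(G^p/G^{p-1},d)$ is ample, then there exist a mixed complex $(X,d,D)$, with $D$ preserving the filtration, and an isomorphism $g\colon(X,\partial)\to(X,d+tD)$ with $g_0=\ide$.
\end{theorem}

\begin{proof}
In $G^p/G^{p-1}$ choose a graded complement of the boundaries in the cycles, and a graded complement of the cycles. Lift them to subspaces $L_p$ and $Z_p$ of $G^p$. Then
$$
G^p=G^{p-1}\oplus L_p\oplus Z_p\oplus dZ_p,
$$
and $d$ is injective on $Z:=\bigoplus_pZ_p$. Let $h$ be the map that vanishes on $Z$ and on the $L_p$'s, and sends $dz$ to $z$ for $z\in Z$. The subcomplex $X':=\ker h\cap\ker hd$ is the direct sum of the spaces $X'_p:=(\ide-hd)L_p$. Since $hdL_p\subseteq G^{p-1}$, we can replace $L_p$ by $X'_p$ in the above decomposition. So $X=X'\oplus Z\oplus dZ$, and the associated contraction onto $X'$ preserves the filtration. Hence so do the transferred operators $D'_j$.

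We have $X'_p\simeq\Ho(G^p/G^{p-1})$, and the dimension of $Z_p$ in degree $n$ is the rank of the boundary map of $G^p/G^{p-1}$ in that degree. Thus ampleness says that there are injections $vX'_p[v]\to Z_p$ of degree $0$. Let $\vartheta$ be their sum, and let $Z''$ be the sum of graded complements of their images in the $Z_p$'s. Now apply Lemma~\ref{gauge}. The formulas for $D$ show that it preserves the filtration.
\end{proof}

We call $A$ \emph{exceptional} if it is a local ring whose radical has square zero.

\begin{theorem}\label{ample}
If $A$ is not exceptional, then $C(A,N)$ is ample for every $A$-bimodule $N$.
\end{theorem}

\begin{proof}
Write $b_r$ for the boundary map on $C_r(A,N)$. We first prove that
\begin{equation}
\rk b_2\ge\dim N/[A,N].\label{rank}
\end{equation}
By Lemma~\ref{dichotomy}, one of the following two cases occurs.

Suppose that there are $a,a'\in A$ with $aa'\notin k+ka+ka'$. Take a linear form $\lambda$ on $\ov A$ with $\lambda(aa')=1$ and $\lambda(a)=\lambda(a')=0$. Applying $\ide\ot\lambda$ to
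$$
b(x\ot a\ot a')=xa\ot a'-x\ot aa'+a'x\ot a
$$
we get $-x$. So $\rk b_2\ge\dim N$.

Suppose that $A$ has an idempotent $e\ne0,1$. Then $b(x\ot e\ot e)=(xe-x+ex)\ot e$, which is an injective function of $x\in eNe\oplus(1-e)N(1-e)$. This subspace maps onto $N/[A,N]$, since $eN(1-e)$ and $(1-e)Ne$ are contained in $[e,N]$. This proves \eqref{rank}.

Let $\Omega^m=A\ot\ov A^{\ot^m}$ be the bimodule of noncommutative $m$-forms \cite{C-Q}. Then $C_r(A,N)=N\ot_A\Omega^r$, and $b(z\ot a)=(-1)^{r-1}(za-az)$ for $z\in N\ot_A\Omega^{r-1}$. Hence $C_{m+i}(A,N)=C_i(A,N\ot_A\Omega^m)$, and for $i\ge1$ the boundary maps agree up to the sign $(-1)^m$. Applying \eqref{rank} to $N\ot_A\Omega^m$ we obtain
$$
\rk b_{m+2}\ge\dim\operatorname{coker}b_{m+1}=\dim\Ho_m(A,N)+\rk b_m\qquad\text{for all $m\ge0$.}
$$
The result follows by induction.
\end{proof}

\section{Cyclic homology of a flat extension}

\begin{theorem}\label{main}
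Let $A\subseteq E$ be an extension of algebras over a field that satisfies \eqref{T}. There is a mixed complex $(\wh X,\wh d,\wh D)$ that gives the Hochschild, cyclic, negative and periodic homologies of $E$. More precisely:
\begin{enumerate}
\item The map $\wh d$ has the form \eqref{shape}, where $\wh d^0$ is $(-1)^s$ times the Hochschild boundary map of $A$ with coefficients in $E\ot_A(E/A)^{\ot_A^s}$.

\item There is a contraction of multicomplexes $(\wh\Phi,\wh\Psi,\wh\Omega)$ of $(C(E),b+tB)$ onto $(\wh X,\wh d+t\wh D)$, whose constant terms preserve $F$.

\item If $E/A$ is flat as a left or as a right $A$-module, then moreover $\wh D=\sum_{l\ge0}\wh D^l$, with $\wh D^l\colon\wh X_{rs}\to\wh X_{r+l,s+1-l}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $A$ is not exceptional. Take $\wh d$ and a contraction as in Proposition~\ref{hochschild}. Transferring $b+tB$, we get a multicomplex $(\wh X,\partial)$ and a contraction $(\Phi,\Psi,\Omega)$ of $C(E)$ onto it. Up to sign, $F^s\wh X/F^{s-1}\wh X$ is a shift of $C(A,N_s)$. So $(\wh X,\wh d)$ is ample, by Theorem~\ref{ample} and Remark~\ref{extensions}. Theorem~\ref{rectification}, applied to the filtration with a single step, gives $\wh D$ and $g$. Then $(\Phi g^{-1},g\Psi,\Omega)$ satisfies item~(2).

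If $Q$ is flat on one side, we choose the contraction so that it preserves $G$. Since $B$ preserves $G$, so does $\partial$. By \eqref{ses}, the complexes $G^s\wh X/F^{s-1}\wh X$ and $F^s\wh X/G^s\wh X$ are, up to sign, shifts of $C(A,Q^s)$ and $C(A,Q^{s+1})$. Hence the quotients of $G$ are ample, and we can apply Theorem~\ref{rectification} to this filtration instead. Then $\wh D(F^s)\subseteq\wh D(G^{s+1})\subseteq F^{s+1}$, which is item~(3).

Assume now that $A$ is exceptional. By Lemma~\ref{free}, $E$ has a basis containing $1$ as a left or as a right $A$-module. In the first case it has an induced connection, and the three items follow from Proposition~\ref{filtrations} and Theorem~\ref{projective}. In the second case the same results apply to $A^{\mathrm{op}}\subseteq E^{\mathrm{op}}$, and we transport them by means of the reversal
$$
\rho(x_0\ot x_1\ot\cdots\ot x_n):=(-1)^{n(n+1)/2}\,x_0\ot x_n\ot\cdots\ot x_1.
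$$
The map $\rho\colon C(E^{\mathrm{op}})\to C(E)$ preserves $F$, commutes with $b$ and anticommutes with $B$. Reversal also identifies the complex $(\wh X_{*s},\wh d^0)$ of the opposite extension with $(C(A,Q^s\ot_AE),(-1)^sb)$, which is isomorphic to the complex $(\wh X_{*s},\wh d^0)$ of $A\subseteq E$ by Lemma~\ref{tor}. Making these identifications and replacing $t$ by $-t$, we obtain the three items.
\end{proof}

\begin{remark}\label{explicit}
Suppose that $a$, $a'$ and $\lambda$ are as in the proof of Theorem~\ref{ample}. They exist, for instance, if some element of $A$ satisfies no quadratic equation over $k$. Then the passage from $\partial$ to $\wh D$ needs no further choice. For $x\in N_s$, set
$$
\theta(x\ot\ba_{1r}):=x\ot a\ot a'\ot\ba_{1r}\quad\text{and}\quad\Lambda(x\ot\ba_{1r}):=(-1)^{s+1}\lambda(a_1)\,x\ot\ba_{2r},
$$
with $\Lambda=0$ if $r=0$. We have $\Lambda\theta=0$ and $\Lambda\wh d^0\theta=\ide$. So $\Lambda\wh d\theta-\ide$ lowers $s$, and $\Lambda\wh d\theta$ is inverted by a geometric series that is finite in each degree.

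Let $Z:=\theta\wh X$ and $h:=\theta(\Lambda\wh d\theta)^{-1}\Lambda$. Then $h$ takes its values in $Z$, and $hz=0$ and $h\wh dz=z$ for $z\in Z$. Hence $\wh X=X'\oplus Z\oplus\wh dZ$, where $X'$ is the image of $\ide-\wh dh-h\wh d$. Applying $\theta$ repeatedly, we get
$$
Z=\bigoplus_{i\ge1}\theta^iX'\oplus Z'',\qquad\text{where }Z'':=\bigoplus_{i\ge1}\theta^i\wh dZ.
$$
So Lemma~\ref{gauge} applies with $\vartheta(xv^i)=\theta^ix$, and \eqref{D} becomes
$$
\wh D(\theta^ix)=\sum_{j=0}^{i+1}\theta^{i+1-j}D'_j(x)-\wh d\,\theta^{i+1}x.
$$
If $E$ has a connection $\sigma$, we can start from the multicomplex of Theorem~\ref{projective}. In this way $\wh d$ and $\wh D$ are given, in each degree, by finite formulas in $\sigma$, $a$, $a'$ and $\lambda$.
\end{remark}

\begin{example}\label{counterexample}
Theorem~\ref{main} fails without \eqref{T}. Let $E=k[x,y]/(x,y)^2$ and $A=k\oplus kx$. Then $N_s\simeq E/Ex$ for $s\ge1$, and so $\dim\wh X_n=2n+3$. Let $\mathfrak m=kx\oplus ky$. The subspace $\mathfrak m^{\ot^9}$ of $C_8(E)$ consists of cycles, and the boundaries are the differences between its elements and their cyclic rotations. So $\dim\HH_8(E)\ge2^9/9>19=\dim\wh X_8$, and no differential on $\wh X$ gives $\HH_*(E)$.
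\end{example}

\subsection{The spectral sequence}

Assume \eqref{T}. By Proposition~\ref{hochschild}, the homology of $F^sC(E)/F^{s-1}C(E)$ in degree $r+s$ is $\Ho_r(A,N_s)$. Let
$$
\breve d\colon\Ho_r(A,N_s)\to\Ho_r(A,N_{s-1})\quad\text{and}\quad\breve D\colon\Ho_r(A,N_s)\to\Ho_r(A,N_{s+1})
$$
be the maps induced by $\wh d^1$ and $B$. The first spectral sequence of \cite[Section~6.1]{C-G-G-V} extends to our setting, with the same filtration.

\begin{proposition}\label{spectral}
For each $r\ge0$, the triple $(\Ho_r(A,N_*),\breve d,\breve D)$ is a mixed complex, and there is a convergent spectral sequence
$$
E^2_{sr}=\HC_s\bigl(\Ho_r(A,N_*),\breve d,\breve D\bigr)\Longrightarrow\HC_{r+s}(E).
$$
\end{proposition}

\begin{proof}
Filter the cyclic complex $\bigoplus_{j\ge0}C(E)t^{-j}$ by the subcomplexes $\bigoplus_jF^{s-2j}t^{-j}$. This filtration is finite in each degree, and $tB$ lowers it by one. So $E^1_{sr}=\bigoplus_j\Ho_r(A,N_{s-2j})t^{-j}$, with differential $\breve d+t\breve D$. The vanishing of the square of this differential gives the first assertion, and its homology gives the second.
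\end{proof}

\subsection{Hopf Galois extensions and partial crossed products}

\begin{corollary}
Let $\mathcal H$ be a Hopf algebra and let $A\subseteq E$ be a right $\mathcal H$-Galois extension, with $E$ flat over $A$ on one side. Set $\ov{\mathcal H}:=\mathcal H/k$. The Hochschild, cyclic, negative and periodic homologies of $E$ are those of a mixed complex whose component of degree $n$ is
$$
\bigoplus_{r+s=n}E\ot\ov A^{\ot^r}\ot\ov{\mathcal H}^{\ot^s}.
$$
Moreover, in Proposition~\ref{spectral} we have $\Ho_r(A,N_s)\simeq\Ho_r(A,E)\ot\ov{\mathcal H}^{\ot^s}$.
\end{corollary}

\begin{proof}
The Galois map $x\ot_Ay\mapsto xy^{(0)}\ot y^{(1)}$ is an isomorphism of $A$-bimodules from $E\ot_AE$ to $E\ot\mathcal H$, where $A$ acts on both sides of the factor $E$. It sends $E\ot_AA$ onto $E\ot1$. So $E\ot_AQ\simeq E\ot\ov{\mathcal H}$, and by induction $N_s\simeq E\ot\ov{\mathcal H}^{\ot^s}$. Now apply Theorem~\ref{main}.
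\end{proof}

\begin{remark}
A unitary weak crossed product \cite{G-G-V1} is the image of a left $A$-linear idempotent of a free module $A\ot V$, and the same is true of a partial crossed product \cite{A-B-D-P}. These algebras are therefore projective left $A$-modules. So Theorem~\ref{main} applies to them whenever they contain $A$ as a subalgebra, and it does not require $k$ to be stable under the twisting map.
\end{remark}

\appendix
\section{}

Here we prove Lemma~\ref{first contraction}. The subalgebra $K$ is arbitrary, and $\cB$ and $P$ are augmented.

\begin{proof}[Proof of Lemma~\ref{first contraction}]
Formula \eqref{pi} is equivalent to
$$
\pi(y\ot x)=(-1)^n\varsigma(\pi y)\,x\qquad(y\in\cB_{n-1},\ x\in E),
$$
which says that $\pi$ is right $E$-linear and $\pi\xi=\varsigma\pi$. If $n\ge1$ and the last entry of $y$ is in $K$, then $y\in\im\xi$ and the right-hand side vanishes, because $\varsigma\pi\xi=\varsigma^2\pi=0$. By induction $\pi$ is well defined and $(A,E)$-linear, and hence so is $H$.

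The tensors with all their entries in $A$ span a subcomplex of $P$ on which $\sigma^2=0$. So $\varsigma(\ba_{0n})=(-1)^n\ba_{0n}\ot1$, and $\pi\iota=\ide$ follows by induction. Consequently each summand of $H\iota(\ba_{0n}\ot x)$ has an inner entry equal to $1$, and $H\iota=0$. Separating the last summand in \eqref{H}, we also get
\begin{equation}
H\xi=-\xi(H+\iota\pi\xi)=-\xi(H+\iota\varsigma\pi).\label{recursion}
\end{equation}

For $n\ge0$, the right $E$-module $\cB_n$ is generated by $\xi(\cB_{n-1})$. So a right $E$-linear map $f$ on $\cB$ is zero if it vanishes on $\cB_{-1}$ and satisfies $f\xi=\eta f$ for some linear map $\eta$. We use this four times.
\begin{enumerate}
\item For $f=b'\pi-\pi b'$, we have $f\xi=(\ide-\varsigma b')\pi-\pi(\ide-\xi b')=-\varsigma f$. So $\pi$ is a chain map.

\item For $f=b'H+Hb'+\iota\pi-\ide$, equality \eqref{recursion} and item~(1) give
\begin{align*}
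b'H\xi&=-H-\iota\pi\xi+\xi b'H+\xi\iota\pi b'\xi,\\
Hb'\xi&=H+\xi Hb'+\xi\iota\pi\xi b'.
\end{align*}
Adding these, we get $f\xi=\xi f$. So $b'H+Hb'=\ide-\iota\pi$.

\item For $f=\pi H$, we have $f\xi=-\varsigma\pi H-\varsigma^2\pi=-\varsigma f$. So $\pi H=0$.

\item For $f=H^2$, we have $f\xi=\xi(H+\iota\varsigma\pi)^2=\xi f$, because $H\iota$, $\pi H$ and $\varsigma^2$ vanish. So $H^2=0$.
\end{enumerate}
Since $H$ vanishes in degree $-1$, these identities also hold for the complexes without augmentation.
\end{proof}

\section{}

This appendix contains the two facts about exceptional algebras used in Theorems~\ref{ample} and~\ref{main}.

\begin{lemma}\label{dichotomy}
If the only idempotents of $A$ are $0$ and $1$, and $aa'\in k+ka+ka'$ for all $a,a'\in A$, then $A$ is exceptional.
\end{lemma}

\begin{proof}
For each $a\in A$, the algebra $k[a]$ has dimension at most $2$ and no nontrivial idempotents. So it is a field or it is isomorphic to $k[x]/(x^2)$, and $a$ is invertible or $a^2=0$. Hence $a$ or $1-a$ is invertible, which shows that $A$ is local. Let $a$ and $a'$ be in the radical, and write $aa'=\gamma+\alpha a+\alpha'a'$ with $\gamma,\alpha,\alpha'\in k$. Then $\gamma$ is in the radical, so $\gamma=0$. Multiplying by $a$ on the left we get $\alpha'aa'=0$, and multiplying by $a'$ on the right we get $\alpha aa'=0$. If $aa'\ne0$, then $\alpha=\alpha'=0$, which is absurd.
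\end{proof}

\begin{lemma}\label{free}
If $A$ is exceptional and $\Tor_2^A(E,E)=0$, then $E$ has a basis containing $1$ as a left or as a right $A$-module.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $A$. Since $J^2=0$, we have $1\notin JE$. Choose a family in $E$ that contains $1$ and lifts a basis of $E/JE$ over the division ring $A/J$. It gives an exact sequence of left $A$-modules
$$
0\to M\to L\to E\to0,
$$
with $L$ free and $M\subseteq JL$. If $M=0$, we are done. Otherwise $M$ is a nonzero direct sum of copies of $A/J$, because $JM=0$. Since $\Tor_1^A(E,M)\simeq\Tor_2^A(E,E)=0$, we get $\Tor_1^A(E,A/J)=0$. Now form the analogous sequence $0\to M'\to L'\to E\to0$ of right modules. As $M'\subseteq L'J$ and $M'J=0$, we have $M'\simeq\Tor_1^A(E,A/J)=0$.
\end{proof}

\begin{thebibliography}{C-G-G-V}

\bibitem[A-K]{A-K} R. Akbarpour and M. Khalkhali, \emph{Hopf algebra equivariant cyclic homology and cyclic homology of crossed product algebras}, J. Reine Angew. Math. 559 (2003), 137--152.

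\bibitem[A-B-D-P]{A-B-D-P} M. M. S. Alves, E. Batista, M. Dokuchaev and A. Paques, \emph{Twisted partial actions of Hopf algebras}, Israel J. Math. 197 (2013), 263--308.

\bibitem[Br]{Br} T. Brzezi\'nski, \emph{Crossed products by a coalgebra}, Comm. Algebra 25 (1997), 3551--3575.

\bibitem[C-G-G]{C-G-G} G. Carboni, J. A. Guccione and J. J. Guccione, \emph{Cyclic homology of Hopf crossed products}, Adv. Math. 223 (2010), 840--872.

\bibitem[C-G-G-V]{C-G-G-V} G. Carboni, J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Cyclic homology of Brzezi\'nski's crossed products and of braided Hopf crossed products}, Adv. Math. 231 (2012), 3502--3568. Numbering as in arXiv:1107.0951.

\bibitem[C-L-M-S]{C-L-M-S} C. Cibils, M. Lanzilotta, E. N. Marcos and A. Solotar, \emph{Jacobi--Zariski long nearly exact sequences for associative algebras}, arXiv:2009.05017.

\bibitem[C]{C} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

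\bibitem[C-Q]{C-Q} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[D-S-V]{D-S-V} V. Dotsenko, S. Shadrin and B. Vallette, \emph{De Rham cohomology and homotopy Frobenius manifolds}, arXiv:1203.5077.

\bibitem[F-T]{F-T} B. L. Feigin and B. L. Tsygan, \emph{Additive K-theory}, Lecture Notes in Math. 1289, Springer, 1987, 67--209.

\bibitem[G-J]{G-J} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993), 161--174.

\bibitem[G-K-M]{G-K-M} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[G-G]{G-G} J. A. Guccione and J. J. Guccione, \emph{Hochschild (co)homology of Hopf crossed products}, K-Theory 25 (2002), 139--169.

\bibitem[G-G-V1]{G-G-V1} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{(Co)homology of crossed products in weak contexts}, arXiv:1811.02927.

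\bibitem[G-G-V2]{G-G-V2} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{(Co)homology of crossed products by weak Hopf algebras}, arXiv:1907.05229.

\bibitem[J-S]{J-S} P. Jara and D. \c{S}tefan, \emph{Cyclic homology of Hopf Galois extensions and Hopf algebras}, arXiv:math/0307099.

\bibitem[Ka]{Ka} A. Kaygun, \emph{Jacobi--Zariski exact sequence for Hochschild homology and cyclic (co)homology}, arXiv:1103.4377 (corrected version).

\bibitem[S]{S} D. \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra 103 (1995), 221--233.

\end{thebibliography}

\end{document}
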